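\documentclass[letterpaper,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[bookmarks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\mm}{\mathfrak{m}}
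\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[aCM sheaves and varieties of minimal degree]{Arithmetically Cohen--Macaulay sheaves and a characterization of varieties of minimal degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the arithmetically Cohen--Macaulay (aCM) bundles of any rank on smooth scrolls of any dimension over a curve, by means of a canonical filtration. We then prove that an aCM variety, possibly singular, has minimal degree if and only if all its aCM sheaves are iterated extensions of twists of finitely many of them, and we list these building blocks.
\end{abstract}

\maketitle

\section{Introduction}

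By Horrocks' theorem, the arithmetically Cohen--Macaulay (aCM) bundles on a projective space are the direct sums of line bundles. A basic problem is to find the other varieties whose aCM sheaves can all be described. Eisenbud and Herzog showed in \cite{EHe} that very few aCM varieties have finitely many indecomposable aCM sheaves up to twist: linear spaces, smooth quadrics, rational normal curves, the smooth cubic surface scroll and the Veronese surface. Almost all the others are of wild representation type, including almost all rational normal scrolls; see \cite{MR, FP}. Descriptions on scrolls have accordingly been limited to special sheaves or to small dimension. The Ulrich bundles on smooth rational normal scrolls are classified by a filtration in \cite{AHMP}. For arbitrary aCM bundles, \cite{FM} gives resolutions on surface scrolls, and a description by extensions of line bundles on a few of them, of degree at most six. The threefold $\PP^1\times\PP^2$ is treated in \cite{FMS}.

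In this article we describe all aCM sheaves on all varieties of minimal degree. Our first main result is that a bundle on a smooth scroll, over a curve of any genus, is aCM exactly when it has a certain canonical filtration; see Theorem \ref{scroll}. Let $S$ be a smooth rational normal scroll of degree $c$ and dimension $n+1\ge 2$, with fibre class $F$. There the result says that the aCM bundles are the iterated extensions of twists of the $c+n$ bundles
\[
\Oo_S(bF)\quad(-1\le b\le c-1),\qquad \Omega^p_{S|\PP^1}(-F)\quad (1\le p\le n-1).
\]
So the wildness of $S$ comes entirely from extensions. The bundles with given graded pieces are parametrized by an explicit affine space; see Proposition \ref{normal}. The filtration of \cite{AHMP} and the description on $\PP^1\times \PP^2$ in \cite{FMS} are special cases.

Our second main result is that a description of this kind characterizes minimal degree. We call an aCM sheaf \emph{elementary} if it is not an extension of two nonzero aCM sheaves. We prove that an aCM variety, with arbitrary singularities, has finitely many elementary aCM sheaves up to twist if and only if it has minimal degree; see Theorem \ref{main}. Otherwise it has uncountably many, and their ranks are unbounded if it is normal of sectional genus at least two. Thus, when direct sums are replaced by extensions, the list of Eisenbud and Herzog becomes exactly the list of del Pezzo and Bertini. To produce elementary sheaves we start from syzygies of Ulrich modules on a linear section. These syzygies were used by Faenzi and Pons-Llopis in \cite{FP} to prove wildness; what we add is a constraint on their quotients.

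The article is organized as follows. In Section \ref{sec2} we define elementary sheaves, recall Horrocks' correspondence, and treat quadrics and the Veronese surface. In Section \ref{sec3} we show that an aCM bundle on a scroll restricts on every fibre to a direct sum of twisted bundles of differential forms, and deduce the classification. In Section \ref{sec4} we deal with cones and with varieties of higher degree, and prove the characterization.

\section{Preliminaries}\label{sec2}

We work over $\CC$. A \emph{variety} $X\subset\PP^N$ is a nondegenerate integral closed subscheme of dimension $m\ge 1$. We write $R$ for its homogeneous coordinate ring and $\mm$ for the irrelevant ideal. The variety is \emph{aCM} if $R$ is Cohen--Macaulay. It has \emph{minimal degree} if $\deg X=N-m+1$.

By the theorem of del Pezzo and Bertini, the smooth varieties of minimal degree are the linear spaces, the smooth quadrics, the rational normal curves, the smooth rational normal scrolls and the Veronese surface in $\PP^5$. The singular ones are cones over smooth ones, and all of them are aCM; see \cite{EHa}.

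Modules are graded and finitely generated, and maps of modules have degree zero.

\begin{definition}
A coherent sheaf $\Vv$ on $X$ is \emph{aCM} if its stalks are maximal Cohen--Macaulay and $H^i(\Vv(t))=0$ for $0<i<m$ and $t\in \ZZ$. Equivalently, $\Vv$ is the sheaf associated with a maximal Cohen--Macaulay (MCM) $R$-module, which is then $\Gamma_*(\Vv)=\bigoplus_t H^0(\Vv(t))$.
\end{definition}

\begin{definition}
A nonzero MCM module $M$ is \emph{elementary} if there is no exact sequence $0\to M'\to M\to M''\to 0$ with $M'$ and $M''$ nonzero and MCM. An aCM sheaf $\Vv$ is elementary if $\Gamma_*(\Vv)$ is.
\end{definition}

These are the simple objects of the exact category of MCM modules. An \emph{extension} of aCM sheaves will always mean one that stays exact under $\Gamma_*$, which is automatic for $m\ge 2$. By induction on the rank, every aCM sheaf is an iterated extension of elementary ones. Hence a set of aCM sheaves generates all the others by twists and extensions if and only if it contains a twist of each elementary sheaf.

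Choose linear forms such that $R$ is finite over the polynomial ring $A=\CC[z_0,\ldots,z_m]$. An $R$-module is MCM if and only if it is free over $A$. It is \emph{Ulrich} if it is free over $A$ with a basis in degree $0$, and we use the same word for the associated sheaf. All nonzero Ulrich sheaves on $X$ have the same slope. On a curve, a torsion-free sheaf $\Ll$ is Ulrich if and only if $\Ll(-1)$ has no cohomology; see \cite[Section 2]{ES}.

\begin{lemma}\label{ulr}
Let $M$ be an MCM module with $M_{<0}=0$.
\begin{itemize}
\item[(i)] If $L$ is Ulrich, then every map $f:L\to M$ has Ulrich kernel, Ulrich image and MCM cokernel.
\item[(ii)] The Ulrich modules form an abelian category, whose simple objects are the elementary Ulrich modules. In particular, a stable Ulrich sheaf is elementary.
\item[(iii)] A nonzero map from an elementary Ulrich module $L$ to $M$ is injective. Such a map exists for at most $\rank M$ isomorphism classes of $L$.
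\end{itemize}
\end{lemma}

\begin{proof}
As an $A$-linear map, $f$ sends $L=A\otimes L_0$ into the direct summand $A\otimes M_0$ of $M$ by a constant matrix. This gives (i), and shows that the Ulrich modules form an abelian category.

An exact sequence of MCM modules splits over $A$. So if its middle term is Ulrich, then so are its outer terms. This gives (ii).

The injectivity in (iii) follows from (i) and (ii). Let $L_1,\ldots,L_s$ be pairwise non-isomorphic elementary Ulrich submodules of $M$. The kernel of $\bigoplus L_i\to M$ is an Ulrich submodule of $\bigoplus L_i$, hence the sum of some of the $L_i$. It is therefore zero, and $s\le \rank M$.
\end{proof}

For a vector bundle $\Aa$ on $\PP^n$, consider the truncated complex
\[
K(\Aa)=\tau_{\ge 1}\tau_{\le n-1}\Big(\bigoplus_{t\in\ZZ}\mathbf{R}\Gamma(\Aa(t))\Big)
\]
in the derived category of graded $\CC[x_0,\ldots,x_n]$-modules. Its cohomology modules are the $H^i_*(\Aa)$ with $0<i<n$. The following result is due to Horrocks \cite{Ho}; see \cite{Wa} for this formulation.

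\begin{theorem}[Horrocks]\label{horrocks}
If $K(\Aa)\cong K(\Bb)$, then the bundles $\Aa$ and $\Bb$ become isomorphic after adding a direct sum of line bundles to each.
\end{theorem}

We need one consequence, which is a form of the structure theorem for Buchsbaum modules; compare \cite{Go}.

\begin{lemma}\label{buch}
Assume that $K(\Aa)\cong\bigoplus_{0<i<n}H^i_*(\Aa)[-i]$ and that the variables act as zero on these modules. Then $\Aa$ is a direct sum of bundles $\Omega^p_{\PP^n}(s)$ with $0\le p\le n-1$ and $s\in\ZZ$.
\end{lemma}

\begin{proof}
We have $K(\Omega^p_{\PP^n}(s))\cong\CC(s)[-p]$ for $0<p<n$. Thus $K(\Aa)\cong K(\Bb)$ for a direct sum $\Bb$ of such bundles. Now apply Theorem \ref{horrocks} and the Krull--Schmidt theorem.
\end{proof}

\begin{example}\label{ver}
Let $\Aa$ be a bundle on $\PP^2$ that is aCM on the Veronese surface. Then $H^1_*(\Aa)$ lives in odd degrees, so the variables act on it as zero. By Lemma \ref{buch}, $\Aa$ is a direct sum of line bundles and odd twists of $\Omega^1_{\PP^2}$. The bundle $\Omega^1_{\PP^2}(3)$ is stable and Ulrich. Hence, up to twists by $\Oo_{\PP^2}(2)$, the elementary sheaves are $\Oo_{\PP^2}$, $\Oo_{\PP^2}(1)$ and $\Omega^1_{\PP^2}(3)$.
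\end{example}

\begin{example}\label{qua}
On a linear space the only elementary sheaf up to twist is $\Oo$. On a rational normal curve of degree $c$ the elementary sheaves are the $\Oo_{\PP^1}(b)$ with $0\le b\le c-1$, up to twist. On a smooth quadric of dimension at least two, each aCM bundle is a direct sum of twists of $\Oo$ and of the one or two spinor bundles \cite{Kn}. The spinor bundles are stable \cite{Ot} and are Ulrich up to twist, so all these bundles are elementary.
\end{example}

\section{Classification on scrolls}\label{sec3}

Let $C$ be a smooth projective curve of genus $g$, and let $\Ee$ be a bundle of rank $n+1\ge 2$ on $C$. Let $\pi:S=\PP(\Ee)\to C$ be the projection and $H$ the tautological class, so that $\pi_*\Oo_S(H)=\Ee$. We assume that $H$ is very ample and use it to embed $S$. In particular $\Ee$ is ample and globally generated. We abbreviate $\Omega^p=\Omega^p_{S|C}$. For a bundle $\Vv$ on $S$ and $x\in C$, we write $\Vv_x$ for the restriction of $\Vv$ to $\pi^{-1}(x)\cong\PP^n$.

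A sheaf on $C$ is \emph{acyclic} if both $H^0$ and $H^1$ vanish.

\begin{lemma}\label{slope}
If $\Aa$ and $\Bb$ are acyclic bundles on $C$, then $\Hom(\wedge^k\Ee\otimes\Aa,\Bb)=0$ for all $k\ge 1$.
\end{lemma}

\begin{proof}
A nonzero acyclic bundle has slope $g-1$. It is semistable, because its subbundles have no sections and so have $\chi\le 0$. Since $\Ee$ is ample, its minimal slope is positive. As the characteristic is zero,
\[
\mu_{\min}(\Ee^{\otimes k}\otimes\Aa)=k\,\mu_{\min}(\Ee)+g-1>g-1=\mu_{\max}(\Bb).
\]
So there is no nonzero map to $\Bb$ from $\Ee^{\otimes k}\otimes\Aa$, nor from its quotient $\wedge^k\Ee\otimes\Aa$.
\end{proof}

\begin{lemma}\label{leray}
Let $\Vv$ be a bundle on $S$ and set $\Rr^i_t=R^i\pi_*\Vv(tH)$. Then $\Vv$ is aCM if and only if, for all $t\in \ZZ$,
\begin{equation}\label{eq:leray}
H^1(\Rr^i_t)=0\ \text{ for } 0\le i\le n-1,\qquad H^0(\Rr^i_t)=0\ \text{ for } 1\le i\le n.
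\end{equation}
In that case all the $\Rr^i_t$ are locally free, and $\Rr^i_t\otimes\CC(x)\cong H^i(\Vv_x(t))$ for every $x\in C$.
\end{lemma}

\begin{proof}
The first assertion follows from the Leray sequences
\[
0\to H^1(\Rr^{i-1}_t)\to H^i(\Vv(tH))\to H^0(\Rr^i_t)\to 0 .
\]
The sheaf $\Rr^0_t$ is always torsion-free. For $i\ge 1$, the sheaf $\Rr^i_t$ has no sections by \eqref{eq:leray}, so it is torsion-free too. All the direct images are thus locally free, and therefore they commute with base change.
\end{proof}

The next proposition is the main step of the classification.

\begin{proposition}\label{fibre}
Let $\Vv$ be an aCM bundle on $S$. Then every $\Vv_x$ is a direct sum of bundles $\Omega^p_{\PP^n}(s)$ with $0\le p\le n-1$, and the multiplicities do not depend on $x$.
\end{proposition}

\begin{proof}
Let $\Ss=\Sym\Ee$. Using a \v{C}ech complex, we regard $K=\bigoplus_t\mathbf{R}\pi_*\Vv(tH)$ as a complex of quasi-coherent graded $\Ss$-modules. Its cohomology sheaves are $\Rr^i=\bigoplus_t\Rr^i_t$.

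For $0<i<n$ this sum is finite, and $\Rr^i$ is an acyclic bundle by Lemma \ref{leray}. By Lemma \ref{slope}, the multiplication $\Ee\otimes\Rr^i\to\Rr^i$ is zero. Hence, for $0<i,j<n$, the Koszul resolution $\Ss\otimes\wedge^\bullet\Ee\otimes\Rr^j$ of $\Rr^j$ gives
\[
\sExt^k_{\Ss}(\Rr^j,\Rr^i)\cong\sHom_{\Oo_C}(\wedge^k\Ee\otimes\Rr^j,\Rr^i).
\]
Applying Lemma \ref{slope} again, we obtain
\begin{equation}\label{eq:nosec}
H^0\big(C,\sExt^k_{\Ss}(\Rr^j,\Rr^i)\big)=0\qquad\text{for } k\ge 1 \text{ and } 0<i,j<n .
\end{equation}

Set $K_j=\tau_{\ge 1}\tau_{\le j}K$. We claim that for $1\le j\le n-1$ the triangle
\begin{equation}\label{eq:tri}
K_{j-1}\longrightarrow K_j\longrightarrow\Rr^j[-j]\xrightarrow{\ \eta_j\ }K_{j-1}[1]
\end{equation}
splits over every affine open subset of $C$. This is clear for $j=1$, since $K_0=0$. Assume it for all indices smaller than $j$, and put
\[
\Hh=\sExt^{j+1}_{\Ss}(\Rr^j,K_{j-1}).
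\]
The earlier triangles are globally defined and locally split, so they induce short exact sequences of $\sExt$ sheaves on $C$. Thus $\Hh$ has a filtration with quotients $\sExt^{j+1-i}_{\Ss}(\Rr^j,\Rr^i)$, where $1\le i\le j-1$. By \eqref{eq:nosec} we get $H^0(C,\Hh)=0$.

The morphism $\eta_j$ defines a global section of $\Hh$, and this section must vanish. For an affine open set $U$ we have $\Hh(U)=\Ext^{j+1}_{\Ss(U)}(\Rr^j(U),K_{j-1}(U))$. Hence $\eta_j$ is zero over $U$, which proves the claim.

It follows that $K_{n-1}\cong\bigoplus_{0<i<n}\Rr^i[-i]$ over an affine neighbourhood of any point $x$. All the $\Rr^i$, including $\Rr^0$ and $\Rr^n$, are flat over $\Oo_C$. So truncation commutes with derived restriction to $x$, and
\[
K(\Vv_x)\cong K_{n-1}\otimes^{\mathbf L}_{\Oo_C}\CC(x)\cong\bigoplus_{0<i<n}\big(\Rr^i\otimes\CC(x)\big)[-i].
\]
The variables act as zero on the right-hand side, so Lemma \ref{buch} gives the decomposition of $\Vv_x$.

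The numbers $h^p(\Vv_x(t))$ with $0<p<n$ determine the multiplicities of the summands with $p>0$. The numbers $h^0(\Vv_x(t))$ then determine those of the line bundles. None of these numbers depends on $x$, by Lemma \ref{leray}.
\end{proof}

We order the possible summands by slope. For $\ell\in\ZZ$, write $\ell=nt+p$ with $0\le p\le n-1$, and set
\[
\Ww_\ell=\Omega^p((p-t)H),\qquad W_\ell=\Omega^p_{\PP^n}(p-t).
\]
Thus $\Ww_0=\Oo_S$ and $\Ww_{\ell+n}=\Ww_\ell(-H)$. The bundle $W_\ell$ has slope $-\ell/n$. It is stable, being an irreducible homogeneous bundle \cite{Um}. Therefore
\begin{equation}\label{eq:hom}
\Hom(W_\ell,W_\ell)=\CC,\qquad \Hom(W_\ell,W_{\ell'})=0\ \text{ for }\ell<\ell'.
\end{equation}

\begin{definition}
A bundle $\Gg$ on $C$, possibly zero, is \emph{$\ell$-admissible} in the following two cases:
\begin{itemize}
\item[(i)] $n$ does not divide $\ell$, and $\Gg$ is acyclic;
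\item[(ii)] $n$ divides $\ell$, and $H^1(\Gg)=H^0(\Gg\otimes\det\Ee^\vee)=0$.
\end{itemize}
\end{definition}

\begin{lemma}\label{blocks}
If $\Gg$ is $\ell$-admissible, then $\pi^*\Gg\otimes\Ww_\ell$ is aCM.
\end{lemma}

\begin{proof}
We check \eqref{eq:leray} for $\pi^*\Gg\otimes\Omega^p$. On a curve, the vanishing of $H^1$ is preserved by tensoring with a globally generated bundle. The vanishing of $H^0$ is preserved by tensoring with the dual of such a bundle.

If $p=0$, the nonzero direct images of the twists are $\Gg\otimes\Sym^k\Ee$ in degree $0$ and $\Gg\otimes\det\Ee^\vee\otimes(\Sym^k\Ee)^\vee$ in degree $n$. So \eqref{eq:leray} holds.

Let $0<p<n$. The bundle $\pi_*\Omega^p(sH)$ is zero for $s\le p$. For $s>p$ it is a quotient of $\wedge^{p+1}\Ee\otimes\Sym^{s-p-1}\Ee$, by the Koszul complex. So it is always globally generated. By relative duality, $R^n\pi_*\Omega^p(sH)$ is dual to the globally generated bundle $\pi_*\Omega^{n-p}(-sH)$. The only other nonzero direct image is $R^p\pi_*\Omega^p\cong\Oo_C$. Since $\Gg$ is acyclic, \eqref{eq:leray} follows.
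\end{proof}

\begin{theorem}\label{scroll}
A vector bundle $\Vv$ on $S$ is aCM if and only if it has a finite filtration by subbundles
\[
0\subseteq\cdots\subseteq\Vv_{\le \ell-1}\subseteq\Vv_{\le \ell}\subseteq\cdots\subseteq\Vv
\qquad\text{with}\qquad
\Vv_{\le \ell}/\Vv_{\le \ell-1}\cong\pi^*\Gg_\ell\otimes\Ww_\ell ,
\]
where each $\Gg_\ell$ is an $\ell$-admissible bundle on $C$. This filtration is unique, it is preserved by all morphisms of aCM bundles, and it splits on every fibre of $\pi$.
\end{theorem}

\begin{proof}
A bundle with such a filtration is aCM by Lemma \ref{blocks}. Restricting to the fibres and using \eqref{eq:hom}, we see that any morphism between two bundles with such filtrations preserves them. Applied to the identity, this gives uniqueness.

Now let $\Vv$ be aCM. By Proposition \ref{fibre}, $\Vv_x\cong\bigoplus_\ell W_\ell^{\oplus r_\ell}$ with $r_\ell$ independent of $x$. Let $\ell$ be the smallest index with $r_\ell>0$. By \eqref{eq:hom} and Grauert's theorem,
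\[
\Gg_\ell=\pi_*\sHom(\Ww_\ell,\Vv)
\]
is locally free of rank $r_\ell$ and commutes with base change. Hence the evaluation map $\pi^*\Gg_\ell\otimes\Ww_\ell\to\Vv$ restricts on each fibre to the inclusion of the summand $W_\ell^{\oplus r_\ell}$. Its cokernel is a bundle whose restrictions are $\bigoplus_{\ell'>\ell}W_{\ell'}^{\oplus r_{\ell'}}$. This step used only the restrictions to the fibres, so we can repeat it on the cokernel. We obtain a filtration with quotients $\pi^*\Gg_\ell\otimes\Ww_\ell$ that splits on every fibre.

It remains to prove admissibility. The terms and quotients of the filtration have restrictions independent of $x$. So the direct images of their twists are locally free and commute with base change. Since the filtration splits on the fibres, all the connecting maps between these direct images vanish. Thus $\Rr^i_s=R^i\pi_*\Vv(sH)$ has an increasing filtration with quotients
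\begin{equation}\label{eq:quot}
\Gg_{\ell'}\otimes R^i\pi_*\Ww_{\ell'}(sH),\qquad \ell'\in\ZZ.
\end{equation}

Suppose first that $\ell=nt+p$ with $0<p<n$. For $(i,s)=(p,t-p)$, only $\ell'=\ell$ contributes to \eqref{eq:quot}. Hence $\Gg_\ell\cong\Rr^p_{t-p}$, which is acyclic by \eqref{eq:leray}.

Suppose next that $\ell=nt$, and take $(i,s)=(0,t)$. The quotients with $\ell'>\ell$ vanish, because
\[
H^0(W_{\ell'}(t))=\Hom(W_\ell,W_{\ell'})=0 .
\]
So $\Gg_\ell$ is a quotient of $\Rr^0_t$, and \eqref{eq:leray} gives $H^1(\Gg_\ell)=0$. Finally take $(i,s)=(n,t-n-1)$. The quotients with $\ell'<\ell$ vanish, because
\[
H^n(W_{\ell'}(t-n-1))\cong\Hom(W_{\ell'},W_\ell)^\vee=0 .
\]
As $R^n\pi_*\Oo_S(-(n+1)H)\cong\det\Ee^\vee$, the bundle $\Gg_\ell\otimes\det\Ee^\vee$ is a subsheaf of $\Rr^n_{t-n-1}$. It has no sections by \eqref{eq:leray}.
\end{proof}

\begin{corollary}\label{rational}
Let $S$ be a smooth rational normal scroll of degree $c$ and dimension $n+1\ge 2$, and let $F$ be the class of a fibre. A bundle on $S$ is aCM if and only if it is an iterated extension of twists, by multiples of $H$, of the bundles
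\begin{equation}\label{eq:list}
\Oo_S(bF)\quad(-1\le b\le c-1),\qquad \Omega^p(-F)\quad(1\le p\le n-1).
\end{equation}
Up to twist, these are exactly the elementary sheaves on $S$.
\end{corollary}

\begin{proof}
Here $C=\PP^1$ and $\det\Ee=\Oo_{\PP^1}(c)$. The acyclic bundles are the sums of copies of $\Oo_{\PP^1}(-1)$. If $n$ divides $\ell$, the $\ell$-admissible bundles are the sums of line bundles $\Oo_{\PP^1}(b)$ with $-1\le b\le c-1$. So the first assertion follows from Theorem \ref{scroll}, and every elementary sheaf is a twist of a bundle in \eqref{eq:list}.

Conversely, aCM sheaves of rank one are elementary. The bundles $\Omega^p((p+1)H-F)$ are Ulrich and stable by \cite{AHMP}, so they are elementary by Lemma \ref{ulr}.
\end{proof}

\begin{remark}
If $\Vv$ is Ulrich, then so are all its factors, as in the proof of Lemma \ref{ulr}. The Ulrich twists of the bundles \eqref{eq:list} are the $\Omega^p((p+1)H-F)$ with $0\le p\le n$, and they have index $\ell=p-n$. So on a rational normal scroll, the filtration of an Ulrich bundle is the one found in \cite{AHMP}. Another consequence of Corollary \ref{rational} is that every aCM bundle of rank less than $n$ is an iterated extension of aCM line bundles.
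\end{remark}

We can also describe all the ways in which given graded pieces fit together. Let $C$ be arbitrary again. Fix $\ell$-admissible bundles $\Gg_\ell$, almost all zero, and set
\[
\Bb=\bigoplus_\ell\pi^*\Gg_\ell\otimes\Ww_\ell,\qquad
\Nn=\bigoplus_{\ell<\ell'}\sHom(\Gg_{\ell'},\Gg_\ell)\otimes\pi_*\sHom(\Ww_{\ell'},\Ww_\ell).
\]
Then $\Nn$ is a nilpotent ideal of $\pi_*\sHom(\Bb,\Bb)$, graded by $\ell'-\ell$. Cover $C$ by two affine open sets $U_0$ and $U_1$. Choose a graded complement $\Xi$ of $\Nn(U_0)+\Nn(U_1)$ in $\Nn(U_0\cap U_1)$, so that $\Xi\cong H^1(C,\Nn)$. For $\xi\in\Xi$, let $\Bb_\xi$ be the bundle obtained by gluing the restrictions of $\Bb$ to $\pi^{-1}(U_0)$ and $\pi^{-1}(U_1)$ along the automorphism $1+\xi$.

\begin{proposition}\label{normal}
Up to isomorphism, the aCM bundles on $S$ with associated graded bundle $\Bb$ are exactly the $\Bb_\xi$ with $\xi\in\Xi$. In particular, they are the members of a single family over the affine space $H^1(C,\Nn)$.
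\end{proposition}

\begin{proof}
Each $\Bb_\xi$ has a filtration with graded bundle $\Bb$, so it is aCM. Conversely, let $\Vv$ be aCM with graded bundle $\Bb$. Over $\pi^{-1}(U_i)$, the class of the extension of $\pi^*\Gg_\ell\otimes\Ww_\ell$ by $\Vv_{\le\ell-1}$ lies in
\[
H^0\big(U_i,R^1\pi_*\sHom(\pi^*\Gg_\ell\otimes\Ww_\ell,\Vv_{\le\ell-1})\big).
\]
This direct image is locally free and commutes with base change, by Grauert's theorem. The class vanishes on every fibre, so it is zero. Thus the filtration splits over $\pi^{-1}(U_i)$, and $\Vv$ is obtained by gluing along $1+\eta$ for some $\eta\in\Nn(U_0\cap U_1)$.

Suppose that the components of $\eta$ of degree less than $e$ lie in $\Xi$. Write its component of degree $e$ as $\xi_e+\alpha_0+\alpha_1$, with $\xi_e\in\Xi$ and $\alpha_i\in\Nn(U_i)$, all of degree $e$. The automorphism $(1-\alpha_0)(1+\eta)(1-\alpha_1)$ defines an isomorphic bundle, and its components of degrees $1,\ldots,e$ lie in $\Xi$. After finitely many steps we have $\eta\in\Xi$.
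\end{proof}

\begin{example}
Let $S=\PP^1\times\PP^2$, and write $\Oo_S(u,v)=\Oo_{\PP^1}(u)\boxtimes\Oo_{\PP^2}(v)$. The elementary sheaves are
\[
\Oo_S(t+b,t)\quad(-1\le b\le 2),\qquad \Oo_{\PP^1}(t-1)\boxtimes\Omega^1_{\PP^2}(t),\qquad t\in\ZZ.
\]
Two summands $\Oo_{\PP^1}(u)\boxtimes W_\ell$ and $\Oo_{\PP^1}(u')\boxtimes W_{\ell'}$ of $\Bb$, with $\ell<\ell'$, contribute
\[
H^1(\Oo_{\PP^1}(u-u'))\otimes\Hom(W_{\ell'},W_\ell)
\]
to $H^1(\Nn)$. This is nonzero only for the pairs $\Oo_S(t,t+1)$, $\Oo_S(t+2,t)$. By Proposition \ref{normal}, an indecomposable aCM bundle on $S$ is either elementary or a twist of an Ulrich extension
\[
0\to\Oo_S(0,1)^{\oplus a}\to\Vv\to\Oo_S(2,0)^{\oplus b}\to 0 .
\]
This recovers the description in \cite{FMS}.
\end{example}

\section{Characterization of varieties of minimal degree}\label{sec4}

We first reduce the singular varieties of minimal degree to the smooth ones. If $X$ has minimal degree $d$, then $R$ is a free $A$-module of rank $d$ with $N-m=d-1$ basis elements in degree one. Hence
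\begin{equation}\label{eq:minmult}
R\cong A\oplus A(-1)^{\oplus d-1}.
\end{equation}
For a module $M$ generated in degree $0$, put $\Phi M=\ker(R\otimes M_0\to M)(1)$. This construction is functorial.

\begin{lemma}\label{linear}
Assume that $X$ has minimal degree.
\begin{itemize}
\item[(i)] Every elementary module is generated in a single degree.
\item[(ii)] If $M$ is MCM and generated in degree $0$, then $\Phi M$ is Ulrich. In particular, the minimal free resolution of $M$ over $R$ is linear.
\item[(iii)] The functor $\Phi$ takes surjections of Ulrich modules to surjections.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $M$ be elementary, twisted so that $M_{<0}=0$ and $M_0\ne 0$. Choose a complement $U$ of $A_1M_0$ in $R_1M_0$. By \eqref{eq:minmult} we have $RM_0=AM_0+AU$. A basis of $M_0\oplus U$ is linearly independent modulo $(z_0,\ldots,z_m)M$, so it extends to an $A$-basis of $M$. Thus $RM_0$ and $M/RM_0$ are both MCM, and hence $M=RM_0$.

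(ii) The surjection $R\otimes M_0\to M$ splits over $A$. By \eqref{eq:minmult}, its kernel is a sum of copies of $A$ and $A(-1)$. The kernel is zero in degree $0$, so only $A(-1)$ occurs. Iterating gives the linearity of the resolution.

(iii) The kernel of a surjection of Ulrich modules is Ulrich, so it is generated in degree $0$. The assertion follows from the snake lemma.
\end{proof}

\begin{proposition}\label{cone}
Let $R'$ be the coordinate ring of a variety of minimal degree, and let $R=R'[w]$ be that of the cone over it. Then $M'\mapsto M'\otimes_{R'}R$ is a bijection between the isomorphism classes of elementary modules over $R'$ and over $R$.
\end{proposition}

\begin{proof}
The functors $M'\mapsto M'\otimes_{R'}R$ and $M\mapsto M/wM$ preserve nonzero MCM modules and exact sequences of MCM modules. The second is a left inverse of the first. So $M'$ is elementary if and only if $M'\otimes_{R'}R$ is, and the map is injective. We must show that every elementary $R$-module $M$ is extended from $R'$.

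By Lemma \ref{linear}, we may assume that $M$ is generated in degree $0$ and has a linear resolution
\[
\cdots\xrightarrow{\ d_3\ }R(-2)^{\oplus\beta_2}\xrightarrow{\ d_2\ }R(-1)^{\oplus\beta_1}\xrightarrow{\ d_1\ }R^{\oplus\beta_0}\longrightarrow M\longrightarrow 0 .
\]
Write $d_i=d_i'+w\theta_i$, where $d_i'$ has entries in $R'_1$ and $\theta_i$ is a constant matrix. The coefficients of $w$ and $w^2$ in the identity $d_id_{i+1}=0$ give
\[
d_i\theta_{i+1}+\theta_id_{i+1}=0,\qquad \theta_i\theta_{i+1}=0 .
\]
By the first relation, $\theta_1$ induces a map $f$ from $\Phi M=\coker(d_2)(1)$ to $M=\coker(d_1)$, and $\Phi f$ is induced by $-\theta_2$. By the second relation, $f\circ\Phi f=0$.

The module $\Phi M$ is Ulrich. By Lemma \ref{ulr}, the image of $f$ is Ulrich and its cokernel is MCM. Since $M$ is elementary, $f$ is zero or surjective. If $f$ were surjective, then $M$ would be Ulrich and $\Phi f$ would be surjective by Lemma \ref{linear}(iii). This contradicts $f\circ\Phi f=0$, so $f=0$.

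The degree zero part of $f$ is the matrix $\theta_1$. Hence $\theta_1=0$ and $M\cong\coker(d_1')\otimes_{R'}R$.
\end{proof}

We turn to an arbitrary aCM variety $X$ of dimension $m$. Put $k=m-1$ and choose general linear forms $y_1,\ldots,y_k$. They form a regular sequence on $R$, and hence on every MCM module. By Bertini's theorem, $\overline R=R/(y_1,\ldots,y_k)$ is the coordinate ring of an integral aCM curve $Y$. The arithmetic genus of $Y$ is the \emph{sectional genus} of $X$.

For an MCM $R$-module $G$, the module $\overline G=G/(y_1,\ldots,y_k)G$ is MCM over $\overline R$, of the same rank. We call $G$ \emph{initialized} if $G_{<0}=0$ and $G_0\ne 0$. Each nonzero module has exactly one initialized twist.

\begin{proposition}\label{lift}
For every elementary Ulrich $\overline R$-module $L$, there are an initialized elementary $R$-module $G$ and an injective map $L\to\overline G$.
\end{proposition}

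\begin{proof}
If $k=0$, take $G=L$. Let $k\ge 1$. As in \cite{FP}, consider the $k$-th syzygy module $E$ in the minimal free resolution of $L$ over $R$:
\[
0\to E\to P_{k-1}\to\cdots\to P_0\to L\to 0 .
\]
The module $L$ has depth $2$, and $R$ has depth $k+2$. So $E$ is MCM, and it is nonzero by the Auslander--Buchsbaum formula. Since $L$ is generated in degree $0$, minimality gives
\[
E\subseteq\mm P_{k-1},\qquad E_{<k}=0 .
\]

The module $E$ is an iterated extension of elementary modules. So there is a surjection $q:E\to G(-k)$ with $G$ elementary. From $E_{<k}=0$ we get $G_{<0}=0$.

If $q$ extended to $P_{k-1}$, its image would lie in $\mm G(-k)$, contradicting Nakayama's lemma. Therefore $q$ defines a nonzero class in $\Ext^k_R(L,G(-k))_0$. The linear forms $y_1,\ldots,y_k$ annihilate $L$ and form a regular sequence on $G$. Rees' isomorphism then gives
\[
\Ext^k_R(L,G(-k))_0\cong\Hom_{\overline R}(L,\overline G)_0 .
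\]
So there is a nonzero map $L\to\overline G$. As $\overline G_{<0}=0$, this map is injective by Lemma \ref{ulr}(iii). In particular $G_0\ne 0$, so $G$ is initialized.
\end{proof}

\begin{theorem}\label{main}
For an aCM variety $X\subset\PP^N$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $X$ has minimal degree;
\item[(ii)] there are finitely many aCM sheaves on $X$ such that every aCM sheaf is an iterated extension of their twists;
\item[(iii)] $X$ has at most countably many elementary aCM sheaves.
\end{itemize}
If they hold and $X$ is smooth, the elementary sheaves are those listed in Examples \ref{ver} and \ref{qua} and in Corollary \ref{rational}. If they hold and $X$ is a cone over a smooth variety $X'$, the elementary modules of $X$ are those extended from the elementary modules of $X'$.

If $X$ is normal of sectional genus at least two, then for every $r$ it has uncountably many elementary aCM sheaves of rank at least $r$.
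\end{theorem}

\begin{proof}
Assume (i). If $X$ is smooth, then (ii) and the lists follow from the theorem of del Pezzo and Bertini, Examples \ref{ver} and \ref{qua}, and Corollary \ref{rational}. If $X$ is singular, its coordinate ring is obtained from that of a smooth variety of minimal degree by adjoining variables. We then apply Proposition \ref{cone} once for each variable. It is clear that (ii) implies (iii).

Now assume that $X$ does not have minimal degree, and let $g$ be the arithmetic genus of $Y$. If $g=0$, then $Y\cong\PP^1$, and since $Y$ is aCM we would have
\[
\deg X+1=h^0(\Oo_Y(1))=\dim\overline R_1=N-m+2 .
\]
So $g\ge 1$. Start with a line bundle on $Y$ with vanishing $H^1$, and subtract general smooth points one at a time until no sections remain. This produces a line bundle without cohomology. Such line bundles therefore form a nonempty open subset of the $g$-dimensional variety $\Pic^{g-1}(Y)$. Twisting them by $\Oo_Y(1)$, we get uncountably many pairwise non-isomorphic Ulrich $\overline R$-modules $L$. They have rank one, so they are elementary.

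By Proposition \ref{lift}, each $L$ embeds in $\overline G$ for some initialized elementary $R$-module $G$. By Lemma \ref{ulr}(iii), a given $G$ serves for only finitely many $L$. So there are uncountably many $G$. This proves that (iii) implies (i).

Finally, suppose that $X$ is normal and $g\ge 2$. Then $Y$ is smooth. A general stable bundle of rank $r$ and degree $r(g-1)$ on $Y$ has no cohomology. Indeed, the stack of bundles of this rank and degree is irreducible, and it contains a direct sum of line bundles without cohomology. Twisting by $\Oo_Y(1)$ gives uncountably many stable Ulrich bundles of rank $r$, which are elementary by Lemma \ref{ulr}(ii). The preceding argument yields uncountably many elementary modules $G$ such that $\overline G$ contains a submodule of rank $r$. Each of them has rank at least $r$.
\end{proof}

\begin{remark}
Elementary sheaves are indecomposable. So Theorem \ref{main} contains the fact, known from \cite{EHe, FP}, that an aCM variety with finitely or countably many indecomposable aCM sheaves up to twist has minimal degree. It also separates two kinds of wild varieties. On a wild variety of minimal degree, all aCM sheaves are built from finitely many by extensions. On every other wild aCM variety, no countable set of aCM sheaves suffices.
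\end{remark}

\begin{remark}
The hypothesis that $X$ is aCM cannot be dropped from Theorem \ref{main}. By \cite{An}, there are smooth surfaces with no nonzero aCM bundle, and on these (ii) holds trivially. Theorem \ref{scroll} needs no such hypothesis: a scroll over a curve of positive genus is never aCM.
\end{remark}

\end{document}
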